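\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ht}{\widetilde{\mathcal H}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\At}{\widetilde A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\B}{\mathrm B}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

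\title[Rognes' connectivity conjecture for the integers]{On Rognes' connectivity conjecture for the integers in ranks five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
John Rognes filtered the algebraic $K$-theory of a ring by rank, and described the $n$-th graded piece by means of the common basis complex. He conjectured that this complex is $(2n-4)$-connected for local rings and Euclidean domains. The conjecture holds for fields and fails in general; for $\Z$ it is open. In this paper we prove it for $\Z$ when $n\le6$, and we show that the complex is $(n+2)$-connected for every $n\ge6$. We regard the Steinberg module as a space of moulds with simple poles, and add the poles one at a time. Two theorems on these moulds are proved in the appendices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In \cite{Ro}, Rognes filters the $K$-theory spectrum of a ring $R$ by rank. The graded pieces are built from simplicial complexes $\CB_n(R)$, and he conjectures that these are highly connected when $R$ is local or Euclidean. Miller, Patzt and Wilson \cite{MPW} proved the conjecture for fields. They also related it to the Koszul property of the algebra formed by the Steinberg modules, which was introduced in \cite{MNP}. The general conjecture has recently been disproved \cite{Cex}, but as far as we know the case $R=\Z$ is undecided.

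For $\Z$ the problem is to understand the successive syzygies of the Steinberg module. Generators were found by Ash and Rudolph \cite{AR}, and relations by Bykovski\u\i\ \cite{By} (see also \cite{CP}). The second syzygies were found by Br\"uck, Miller, Patzt, Sroka and Wilson \cite{BMPSW}, with the help of a computer. One aim of this line of work was the Church--Farb--Putman vanishing conjecture for the rational cohomology of $\SL_n(\Z)$. Deng \cite{De} has now proved that conjecture with automorphic forms, but his theorem does not determine the connectivity of $\CB_n(\Z)$.

In this paper we go two steps beyond the second syzygies, in all ranks and with integral coefficients. This settles Rognes' conjecture for $\Z$ in ranks $5$ and $6$. We do not prove it in rank $7$ or more.

Our method has a parallel in the work of Baumard and Schneps \cite{BS} on elliptic derivations. They represent derivations by moulds in the sense of Ecalle \cite{Ec}, with denominator $u_1\cdots u_r(u_1+\cdots+u_r)$, and read a filtration from the poles. The cyclic symmetry of this denominator and a theorem of Goncharov in low depth then finish their proof. We likewise filter the Steinberg module by the poles of the corresponding moulds. The effect of one new pole turns out to be controlled by the alternality relations among the $r+1$ factors of the same denominator, and these can be analysed completely for $r\le4$.

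\subsection{The complex \texorpdfstring{$\CB_n(\Z)$}{CBn(Z)}: definition and statement of results}

The vertices of the \emph{common basis complex} $\CB_n(\Z)$ are the proper non-zero direct summands of $\Z^n$. A set of vertices is a face if there is a basis of $\Z^n$ such that each of them is spanned by part of this basis.

\begin{conj}[{\cite[Conj.~12.3]{Ro}, for $R=\Z$}]\label{conj}
The complex $\CB_n(\Z)$ is $(2n-4)$-connected.
\end{conj}

Rognes based the conjecture on calculations in ranks $2$ and $3$. To our knowledge no case with $n\ge5$ was known. Our result is the following.

\begin{theo}\label{main}
The complex $\CB_n(\Z)$ is $(2n-4)$-connected for $2\le n\le6$, and $(n+2)$-connected for all $n\ge6$.
\end{theo}

The $n$-th graded piece of the rank filtration $\mathcal F_\bullet K(\Z)$ is the homotopy orbit spectrum $(\Sigma^\infty\Sigma\CB_n(\Z))_{h\GL_n(\Z)}$ \cite{Ro}. If $1\le m\le5$ and $n>m$, the theorem shows that it is $(2m-1)$-connected. This gives the following consequence.

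\begin{cor}
For $1\le m\le5$, the map $\pi_i\mathcal F_mK(\Z)\to K_i(\Z)$ is bijective for $i\le2m-2$ and surjective for $i=2m-1$.
\end{cor}

The proof has three ingredients. The first is a reformulation in terms of logarithmic forms (section~\ref{sec2}). The second is a criterion for adding a pole without losing the Koszul property (Theorem~\ref{add}). The third is a presentation of the Koszul dual in rank at most $4$ (Theorem~\ref{pres}). These two theorems are proved in the appendices, and they are combined in section~\ref{sec4}. We order the poles by the size of a linear form, as is done in \cite{Ma,CP,BMPSW}. Those papers go on to construct explicit retractions, which Theorem~\ref{add} allows us to avoid.

\section{A reformulation of Rognes' conjecture}\label{sec2}

\subsection{Properties of logarithmic forms}

Let $L$ be a lattice, that is, a free abelian group of finite rank. A \emph{line} is a direct summand of rank one, and we often denote it by a generator. The line through a non-zero vector $x$ is the line containing it. The form $\omega_x=d\log x$ on the dual space of $L\otimes\Q$ depends only on this line.

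\begin{defi}
Let $S$ be a set of lines of $L$, and $M\subset L$ a summand of rank $m$. We write $A^S(M)$ for the $\Z$-span of the exterior products $\omega_{\ell_1}\cdots\omega_{\ell_m}$ with $\ell_i\in S$ and $\ell_i\subset M$. In particular $A^S(0)=\Z$. When $S$ consists of all lines we write $\St(M)$.
\end{defi}

If $u_1,\dots,u_m$ is a basis of $M$, an element of $A^S(M)$ is $du_1\cdots du_m$ times a rational function of the $u_i$. It is thus a mould of depth $m$ with simple poles along $S$. We need the following classical facts, which extend from finite to infinite $S$ by taking unions.

\begin{prop}[{\cite[Ch.~3 and \S4.5]{OT}}]\label{OS}~
\begin{enumerate}[i)]
\item The group $\St(M)$ is the Steinberg module of $M\otimes\Q$, and the products $\omega_{\ell_1}\cdots\omega_{\ell_m}$ are the apartment classes. In particular all the $A^S(M)$ are free abelian.
\item Let $z\notin S$ be a line, and let $\bar S$ be the set of lines of $L/z$ through the images of the lines of $S$. For $z\subset M$, the residue along $z$ gives an exact sequence
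\[0\to A^S(M)\to A^{S\cup z}(M)\to A^{\bar S}(M/z)\to0.\]
\item Consider the complex spanned by the oriented finite subsets of $S$ which span $M\otimes\Q$, whose differential deletes one line at a time and discards the sets that no longer span. It is a resolution of $A^S(M)$.
\end{enumerate}
\end{prop}

An \emph{$L$-graded group} is a family of abelian groups $X(M)$ indexed by the summands of $L$. Algebras, coalgebras and modules are understood with respect to the tensor product
\[(X\otimes Y)(M)=\bigoplus_{M=M_1\oplus M_2}X(M_1)\otimes Y(M_2).\]
For instance, $A^S$ is a graded-commutative algebra. The bar complex of an algebra $A$ with $A(0)=\Z$ is given by
\[\B_k(A)(M)=\bigoplus_{M=M_1\oplus\dots\oplus M_k,\ M_i\ne0}A(M_1)\otimes\dots\otimes A(M_k).\]
Its homology is written $\Tor^A_k(M)$, and vanishes for $k>\rk M$.

\begin{defi}
The algebra $A$ is \emph{$j$-Koszul} if $\Tor_k^A(M)=0$ whenever $k\le j$ and $k<\rk M$. A set of lines $S$ is $j$-Koszul if $A^S$ is. We write $\Hc(A)(M)$ for the group of cycles of the top degree $k=\rk M$, and we put $\Hc^S=\Hc(A^S)$ and $\Hc=\Hc(\St)$.
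\end{defi}

Thus $\Hc^S(M)$ consists of the combinations of words $[\ell_1|\cdots|\ell_m]$, with $\ell_i\in S$ and $M=\bigoplus\ell_i$, which vanish, for each $i$, when the letters $\ell_i,\ell_{i+1}$ are replaced by the form $\omega_{\ell_i}\omega_{\ell_{i+1}}$. The shuffle product and deconcatenation make $\Hc^S$ a commutative Hopf algebra. The $j$-Koszul property passes to directed unions of sets $S$, so to check it we may add lines one at a time.

\subsection{A theorem of Miller, Patzt and Wilson}

The link with topology is provided by the following result.

\begin{theo}[{\cite[\S\S1.2--1.3]{MPW}}]\label{MPW}
There are complexes $T^k_n$ with $\CB_n(\Z)\simeq\operatorname{colim}_kT^k_n$, and based $\GL_n(\Z)$-spaces $D^k_n\simeq\Sigma^{k+1}T^k_n$, with the following properties. For each $k\ge1$ the $D^k_n$ form an augmented monoid $D^k$ under block sum, whose bar construction is equivalent to $D^{k+1}$. The reduced homology of $D^1$ is the algebra $\St$, with $\St(\Z^n)$ placed in degree $n$.
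\end{theo}

\begin{prop}\label{reform}
Let $j\ge1$, and suppose that $\St$ is $j$-Koszul for every lattice. Put $f(n)=\min(n,j+1)$. Then $\CB_n(\Z)$ is $(n+f(n)-4)$-connected for all $n\ge2$.
\end{prop}

\begin{proof}
The bar spectral sequence gives $\widetilde H_{n+i}(D^2_n)=\Tor_i^{\St}(\Z^n)$. We claim that for $k\ge2$ and $n\ge1$, the reduced homology of $D^k_n$ vanishes in degrees less than $n+f(n)+k-2$. For $k=2$ this is the hypothesis. The skeleta of $D^{k+1}_n$ have as quotients wedges of spaces $\Sigma^p(D^k_{n_1}\wedge\dots\wedge D^k_{n_p})$, with $n_i\ge1$ and $\sum n_i=n$. Since $\sum f(n_i)\ge f(n)$, the claim follows by induction on $k$. Hence $\widetilde H_d(\CB_n(\Z))=0$ for $d\le n+f(n)-4$.

It remains to see that $\CB_n(\Z)$ is simply connected for $n\ge3$. Let $F(M)$ be the complex whose faces are the sets of lines spanned by part of a basis of $M$. It is $(\rk M-2)$-connected \cite{Ma,CP}. Using a common basis, replace each edge $M,M'$ of a loop by a path $M,\ell,\ell',M'$, with lines $\ell\subset M$ and $\ell'\subset M'$. Each original vertex $M$ now lies between two lines of $M$. These can be joined in $F(M)$, which lies in the star of $M$. So the loop is homotopic to a loop in $F(\Z^n)$, which is simply connected.
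\end{proof}

\section{Moulds and their poles}\label{sec3}

\subsection{Definitions}

\begin{defi}
A \emph{polygon} spanning a summand $M$ of rank $m\ge1$ is a sequence $P=(u_0,\dots,u_m)$ such that $u_1,\dots,u_m$ is a basis of $M$ and $u_0=-u_1-\dots-u_m$. Put $x_0=0$ and $x_i=u_1+\dots+u_i$. The \emph{simplex} $\Sigma(P)$ is the set of lines $x_i-x_j$, for $0\le j<i\le m$.
\end{defi}

The sides $u_i$ are, up to sign, the factors of the denominator used in \cite{BS}. Ecalle's push permutes them cyclically and preserves $\Sigma(P)$. A simplex is a root system of type $A_m$, and we view it as the set of edges of a complete graph on $m+1$ vertices.

\begin{lem}\label{cut}
Let $\Sigma$ be a simplex spanning $M$, and let $h\ge1$. Every homomorphism $M\to\Z/h$ lifts to a homomorphism $\mu:M\to\Z$ with $|\mu|<h$ on $\Sigma$.
\end{lem}

Indeed, it suffices to choose $0\le\mu(x_i)<h$ for every $i$.

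\begin{defi}
A set of lines $S$ is \emph{generated by simplices up to rank $r$} if the subalgebra generated by the $\Hc^\Sigma$, for simplices $\Sigma\subset S$, contains $\Hc^S(M)$ whenever $\rk M\le r$.
\end{defi}

The symbols of iterated integrals give explicit elements of $\Hc^\Sigma$; over a field they are studied in \cite{CRR}. Let $w=(x_1,\dots,x_m)$ be a basis of $M$, let $x_0=0$, and let $w_i$ be $w$ with $x_i$ omitted. Put $\sigma(\varnothing)=1$ and, with products meaning concatenation,
\[\sigma(w)=\sum_{i=1}^m[x_i-x_{i-1}]\,\sigma(w_i)-\sum_{i=1}^{m-1}[x_i-x_{i+1}]\,\sigma(w_i).\]
Then $\sigma(w)\in\Hc^\Sigma(M)$, where $\Sigma=\{x_i-x_j\}$. By induction, only the first two letters need checking. The two orders of omitting non-adjacent entries give forms which cancel by anticommutativity. For consecutive entries $a,b,c,e$, write $\omega_{ab}=\omega_{a-b}$. Omitting $b$ and $c$ gives
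\[(\omega_{ab}-\omega_{bc})(\omega_{ac}-\omega_{ce})+(\omega_{bc}-\omega_{ce})(\omega_{ab}-\omega_{be}),\]
where the terms involving $e$ are absent if $c$ is the last entry. This vanishes by Arnold's relation $\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ac}+\omega_{ac}\omega_{ab}=0$, applied to $a,b,c$ and to $b,c,e$.

\subsection{Adding a pole}

Let $S$ be a set of lines and $z\notin S$ a line. Put $\bar L=L/z$, and define $\bar S$ as in Proposition~\ref{OS}. A \emph{lift} of a summand $\bar M\subset\bar L$ is a summand $M\subset L$ which maps isomorphically onto $\bar M$. We have two $\bar L$-graded Hopf algebras
\[\Ht(\bar M)=\bigoplus_{M\text{ lifts }\bar M}\Hc^S(M),\qquad\Hb=\Hc^{\bar S},\]
and the projection induces a morphism $p:\Ht\to\Hb$. Let
\[N=\{\nu\in\Ht:(p\otimes1)\Delta\nu=1\otimes\nu\}.\]
This is a subalgebra, whose part of positive rank we denote by $N^+$. An \emph{extension} of $\nu\in N$ is an element of $\Hc^{S\cup z}$ equal to the concatenation $[z]\nu$ plus a combination of words not containing $z$.

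The following criterion is the main tool of the paper. Its proof is given in Appendix~\ref{appA}.

\begin{theo}\label{add}
Suppose that $S$ and $\bar S$ are $j$-Koszul, and that $p$ is surjective in ranks at most $j$.
\begin{enumerate}[i)]
\item The set $S\cup z$ is $j$-Koszul.
\item In ranks at most $j$, the ideal $\ker p$ is generated by $N^+$, and $N$ is the only subalgebra of $N$ with this property.
\item Every $\nu\in N$ of rank at most $j$ has an extension $\hat\nu$. In ranks at most $j+1$, the group $\Hc^{S\cup z}$ is spanned by $\Hc^S$ and the products $\hat\nu\eta$ with $\eta\in\Hc^S$, for any choice of the extensions.
\end{enumerate}
\end{theo}

As a first application we obtain a lattice version of a familiar property of supersolvable arrangements (compare \cite{SY}).

\begin{lem}\label{super}
Let $\kappa:L\to\Z$ be a homomorphism with kernel $W$. Let $S'$ be a set of lines of $W$, and let $Y\subset\kappa^{-1}(1)$. Suppose that the line through $y-y'$ is in $S'$ for all distinct $y,y'\in Y$.
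\begin{enumerate}[i)]
\item If $S'$ is $j$-Koszul, so is $S'\cup Y$.
\item The algebra $\Hc^{S'\cup Y}$ is spanned by the shuffle products $\sigma(w)\eta$, where $w$ has its entries in $Y$ and $\eta\in\Hc^{S'}$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), add the elements $y\in Y$ one at a time, and identify $L/y$ with $W$. Then $\bar S=S'$, and $p$ is surjective because we can use the lifts contained in $W$. So Theorem~\ref{add} applies.

For ii), call a word \emph{normal} if its letters in $Y$ precede its letters in $S'$. The normal part of a cycle $\xi$ is a sum of concatenations $w\eta_w$, with $w$ a word in $Y$ and $\eta_w\in\Hc^{S'}$. If $w\ne\varnothing$, every word of $\sigma(w)$ ends in a letter of $Y$, and the only one lying entirely in $Y$ is $w$, with coefficient $1$. So the normal part of the shuffle product $\sigma(w)\eta_w$ is the concatenation $w\eta_w$. Subtracting these products, we may assume that $\xi$ contains no normal word.

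Suppose that $\xi\ne0$. Among its words with the fewest letters in $S'$, choose one with the fewest pairs in which a letter of $S'$ precedes a letter of $Y$. Write it as $u\,c\,y\,v$ with $c\in S'$ and $y\in Y$. Consider the cycle condition for the words $u\,\ell\,\ell'\,v$ with $\ell\oplus\ell'=c\oplus y$. The only line of $W$ in this plane is $c$. By minimality, the words with $(\ell,\ell')=(y',y'')$ or $(y',c)$ do not occur in $\xi$. We obtain a non-trivial relation among the forms $\omega_c\omega_{y'}$. These have distinct poles $y'$, so this is impossible.
\end{proof}

\subsection{Relations in low rank}

Let $\Pc$ be the free commutative $L$-graded algebra on the polygons of $L$.

\begin{theo}\label{pres}
Let $\rk L\le4$. There is an algebra morphism $c:\Pc\to\Hc$, with $c(P)\in\Hc^{\Sigma(P)}$ for every polygon $P$, having the following properties.
\begin{enumerate}[i)]
\item For each simplex $\Sigma$, the $c(P)$ with $\Sigma(P)\subset\Sigma$ generate $\Hc^\Sigma$.
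\item The map $c$ is surjective. Its kernel is generated as an ideal by linear combinations of two kinds: combinations of polygons having the same simplex, and, for $m=3,4$, signed sums of the $m$ polygons obtained by inserting $u_0$ in a cyclic word $(u_1,\dots,u_m)$.
\item Take such a combination, spanning $M$, and let $h\ge1$. Every homomorphism $M\to\Z/h$ has a lift $\mu:M\to\Z$ with $|\mu|\le h$ on the simplices of all the polygons that occur.
\end{enumerate}
\end{theo}

The relations of the second kind are the simplest alternality relations in the $u_i$. Parts i) and ii) are an integral version of Goncharov's comparison between the double shuffle relations and the Voronoi complex \cite{G1,G2}. Part iii) is what makes them usable in the Euclidean algorithm. We prove the theorem in Appendix~\ref{appB}.

\section{Proof of the main result}\label{sec4}

For a homomorphism $\mu:L\to\Z$ and $h\ge0$, let $S_h$ be the set of lines whose generators satisfy $|\mu|\le h$. If $\mu=0$, this is the set of all lines.

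Suppose that $z$ is a primitive vector with $\mu(z)=h\ge1$. Then $\mu$ induces $\bar\mu:L/z\to\Z/h$. The map $M\mapsto\mu|_M$ is a bijection from the lifts of a summand $\bar M$ to the integral lifts of $\bar\mu|_{\bar M}$. By Lemma~\ref{cut}, every simplex of $L/z$ therefore lifts to a simplex contained in $S_{h-1}$.

\begin{prop}\label{kos}
Suppose that in every lattice the set of all lines is generated by simplices up to rank $j$. Then for all $L$, $\mu$ and $h\ge1$, every set $S$ with $S_{h-1}\subset S\subset S_h$ is $j$-Koszul. In particular $\St$ is $j$-Koszul.
\end{prop}

\begin{proof}
We use induction on $\rk L$. Let $\mu\ne0$. The set $S_0$ consists of all the lines of $\ker\mu$, so it is $j$-Koszul. Suppose that $S$ is $j$-Koszul, with $S_{h-1}\subset S\subset S_h$, and let $z\in S_h\setminus S$. Every simplex of $L/z$ lifts into $S$. Hence $\bar S$ is the set of all lines, which is $j$-Koszul by induction, and $p$ is surjective in ranks at most $j$. By Theorem~\ref{add}, $S\cup z$ is $j$-Koszul. This proves the result for $\mu\ne0$, and the union over $h$ gives the case $\mu=0$.
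\end{proof}

\begin{prop}\label{gen}
For all $L$, $\mu$ and $h\ge1$, the set $S_h$ is generated by simplices up to rank $5$.
\end{prop}

\begin{proof}
The statement is clear up to rank $1$. Assume it up to rank $r\le4$, and let $\rk L=r+1$. We must show that $\Hc^{S_h}(L)$ lies in the algebra $\Gc$ generated by the $\Hc^\Sigma$ with $\Sigma\subset S_h$. As before we may assume $\mu\ne0$, so that $\Hc^{S_0}(L)=0$. By induction on $h$ and on the number of lines added, it suffices to prove that
\[\Hc^{S\cup z}(L)\subset\Hc^S(L)+\Gc\]
when $S_{h-1}\subset S\subset S_h$, $z\notin S$ and $\mu(z)=h$.

By Proposition~\ref{kos} and its proof, Theorem~\ref{add} applies to $(S,z)$ with $j=r$. Products of elements of smaller rank lie in $\Gc$ by induction. By Theorem~\ref{add}~iii), it is thus enough to find an extension in $\Gc$ for each element of $N(\bar L)$.

\emph{Step 1: a family of subsets.} Let $W$ be a complement of $z$, and let $\kappa:L\to\Z$ have kernel $W$ and satisfy $\kappa(z)=1$. Put
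\[T_W=(S_h\cap W)\cup\{y:\kappa(y)=1,\ 0\le\mu(y)\le h\},\qquad S^W=S\cap T_W.\]
Lemma~\ref{super}~ii) applies to $T_W$. The simplices of the words $w$ occurring there lie in $S_h$, and the factors $\eta$ have rank at most $r$. Hence
\begin{equation}\label{eqT}\Hc^{T_W}(L)\subset\Gc.\end{equation}

Let $a$ be a vector with $\kappa(a)=1$ and $\mu(a)=h$, for instance $a=z$, and identify $L/a$ with $W$. Let $\ell\in W$ be primitive with $0\le\mu(\ell)\le h$. If $|\mu(\ell+ka)|<h$, then $k$ is $0$ or $-1$. Therefore
\begin{equation}\label{eqlift}
\text{every lift in $S_{h-1}$ of a line of $S_h\cap W\subset L/a$ belongs to $T_W$.}
\end{equation}
Now let $S_{h-1}\cap T_W\subset T'\subset T_W\setminus a$. The lines of $T'$ project into $S_h\cap W$, and by \eqref{eqlift} they project onto it. This set is $r$-Koszul by Proposition~\ref{kos}, and it is generated by simplices by induction. Its simplices lift into $T'$ by \eqref{eqlift}. So Theorem~\ref{add} applies to $(T',a)$ as soon as $T'$ is $r$-Koszul.

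The set $(S\cap W)\cup\{y:\kappa(y)=1,\ 0\le\mu(y)<h\}$ is $r$-Koszul, by Proposition~\ref{kos} and Lemma~\ref{super}~i). We obtain $S^W$ from it by adding vectors $a$ as above. So $S^W$ is $r$-Koszul, and Theorem~\ref{add} applies to $(S^W,z)$. Denote the corresponding objects by $\Ht^W\subset\Ht$, $p^W$ and $N^W\subset N$. By \eqref{eqT}, every element of $N^W(\bar L)$ has an extension in $\Gc$. It remains to prove that $N=\sum_WN^W$.

\emph{Step 2: reduction to the kernels.} The group $N^W(\bar M)$ depends only on the lift of $\bar M$ contained in $W$. Given a summand $\bar M_1\oplus\bar M_2$, any lifts of $\bar M_1$ and $\bar M_2$ lie in a common $W$. So $\sum_WN^W$ is a subalgebra of $N$. By Theorem~\ref{add}~ii), applied to $S$ and to each $S^W$, it suffices to show that
\begin{equation}\label{eqker}\ker p=\sum_W\ker p^W.\end{equation}

\emph{Step 3: lifting the relations.} Apply Theorem~\ref{pres} to $\bar L$, which has rank $r\le4$. For each polygon $P$, choose a lift of $\Sigma(P)$ contained in $S_{h-1}$, and transport $c(P)$ to it. This defines an algebra morphism $\tilde c:\Pc\to\Ht$ with $p\tilde c=c$. Let $\Pc^W$ be generated by the polygons whose simplex lies in $S_h\cap W$, under the identification of $\bar L$ with $W$. Then
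\[\tilde c(\Pc^W)\subset\Ht^W,\qquad c(\Pc^W)=\Hc^{S_h\cap W},\qquad\ker c=\sum_W(\ker c\cap\Pc^W).\]
The first statement follows from \eqref{eqlift}. The second follows from the induction hypothesis and Theorem~\ref{pres}~i). For the third, note that $\ker c$ is spanned by products of one generating relation with some polygons. We lift $\bar\mu$ on each factor by Theorem~\ref{pres}~iii) or Lemma~\ref{cut}, and extend these lifts to $\bar L$.

Let $\zeta\in\ker p$ be homogeneous. Write $\zeta=\sum\zeta_W$, where $\zeta_W$ is supported on a lift contained in $W$. Then $\zeta_W\in\Ht^W$, so there is $f_W\in\Pc^W$ with $c(f_W)=p(\zeta_W)$. Since $\sum f_W\in\ker c$, we have $\sum f_W=\sum g_W$ with $g_W\in\ker c\cap\Pc^W$. Thus
\[\zeta=\sum_W\bigl(\zeta_W-\tilde c(f_W)+\tilde c(g_W)\bigr),\]
and the term indexed by $W$ lies in $\ker p^W$. This proves \eqref{eqker}.
\end{proof}

We can now deduce the main theorem, together with its algebraic form.

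\begin{theo}
We have $\Tor_k^{\St}(\Z^n)=0$ for all $k\le5$ and $n\ne k$. The complex $\CB_n(\Z)$ is $(2n-4)$-connected for $2\le n\le6$, and $(n+2)$-connected for $n\ge6$.
\end{theo}

\begin{proof}
Proposition~\ref{gen} with $\mu=0$ gives the hypothesis of Proposition~\ref{kos} for $j=5$. So $\St$ is $5$-Koszul, and Proposition~\ref{reform} applies.
\end{proof}

The rank bound enters only through Theorem~\ref{pres}. In higher rank, we do not know whether the relations among simplices are generated by relations with the lifting property iii).

\appendix

\section{Proof of Theorem~\ref{add}}\label{appA}

We begin with the structure of $\Ht$. The argument is that of Milnor and Moore \cite[\S4]{MM}, which we repeat in the present setting.

\begin{lem}\label{MM}
In ranks at most $j$, let $s$ be a graded linear section of $p$. The map $m:\Hb\otimes N\to\Ht$ given by $m(a\otimes\nu)=s(a)\nu$ is bijective. There is also an isomorphism of left $\Hb$-comodules $\theta:\Ht\to\Hb\otimes N$.
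\end{lem}

\begin{proof}
The section exists because $\Hb$ is free abelian. The group $N$ is the kernel of a map to a free abelian group, so there is a graded projection $\pi:\Ht\to N$. Put $\theta=(p\otimes\pi)\Delta$, which is a morphism of comodules. Then $\theta m(a\otimes\nu)$ is $a\otimes\nu$ plus terms whose first factor has smaller rank. So $\theta m$ is bijective.

Let $\theta\xi=0$, and assume that $\theta$ is injective in ranks below that of $\xi$. We have $(1\otimes\theta)(p\otimes1)\Delta\xi=0$, so the components of $(p\otimes1)\Delta\xi$ whose second factor has smaller rank vanish. Thus $\xi\in N$, and $1\otimes\xi=\theta\xi=0$. Hence $\theta$ is injective, and both maps are bijective.
\end{proof}

\begin{proof}[Proof of part ii)]
Since $p$ kills $N^+$, the lemma gives $\ker p=m(\Hb\otimes N^+)=N^+\Ht$. If $N'\subset N$ is a subalgebra, then $N'^+\Ht=m(\Hb\otimes N'^+N)$. If this is $\ker p$, then $N'^+N=N^+$, and $N'=N$ by induction on the rank.
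\end{proof}

Put $\bar A=A^{\bar S}$, and let $\At(\bar M)$ be the direct sum of the $A^S(M)$ over the lifts of $\bar M$. A lift of a direct sum is the same thing as a lift of each summand, so $\B(\At)(\bar M)=\bigoplus_M\B(A^S)(M)$. Hence $\At$ is $j$-Koszul, with $\Hc(\At)=\Ht$. The projection makes $\bar A$ an $\At$-module. Let $\Lc=\bar A\otimes\B(\At)$ be its one-sided bar complex, graded by the number of entries from $\At$.

\begin{lem}\label{linear}
We have $H_k(\Lc(\bar M))=0$ for $k<\min(j,\rk\bar M)$. The cycles of the top degree $\rk\bar M$ form the group $N(\bar M)$.
\end{lem}

\begin{proof}
Let $A$ be a $j$-Koszul algebra and $X$ a module which is free over $\Z$. The one-sided bar complex $X\otimes\B(A)$ has the subcomplex $X\otimes\Hc(A)$, whose differential lets the first letter act on $X$. Filtering by the rank of the factor $X$, we see that the quotient has no homology in degrees at most $j$. So the two complexes have the same homology in degrees less than $j$.

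Take first $X=A=\bar A$, for which the bar complex is acyclic in positive rank. Then $\bar A\otimes\Hb$ has no homology in positive rank and degree less than $j$. Next take $X=\bar A$ and $A=\At$. In degrees less than $j$, the homology of $\Lc$ is that of $\bar A\otimes\Ht$. The differential of this complex depends only on the coaction of $\Hb$. So $\theta$ identifies it with $(\bar A\otimes\Hb)\otimes N$ in degrees at most $j$. Its homology in a degree $k<j$ is therefore the rank $k$ part of $N$. This proves the first assertion.

A cycle of top degree is an element $\xi\in\Ht$ for which the component of $(p\otimes1)\Delta\xi$ with first factor of rank one vanishes. Splitting off the first letter is injective on $\Hb$ in positive rank. By coassociativity the higher components then vanish too, so the condition says that $\xi\in N$.
\end{proof}

\begin{proof}[Proof of parts i) and iii)]
Let $C=\B(A^{S\cup z})(M)/\B(A^S)(M)$. This is zero unless $z\subset M$, which we now assume. In a decomposition of $M$, at most one summand contains $z$. By Proposition~\ref{OS}~ii), $C$ is therefore made of the words $[u|\bar a|v]$ having one entry $\bar a\in\bar A$ and all other entries in $\At$. The words with $u$ empty form a subcomplex, which is $\Lc(M/z)$ with its degrees raised by one.

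The shuffle product gives a chain map
\[(\Lc\otimes\B(\At))(M/z)\longrightarrow C,\]
of degree one. It sends $[\bar a|v]\otimes u$ to $\pm[u|\bar a|v]$ plus words with fewer entries before $\bar a$, so it is an isomorphism.

In rank $m_1$, the homology of $\Lc$ lies in degrees at least $\min(m_1,j)$. In rank $m_2$, that of $\B(\At)$ lies in degrees at least $\min(m_2,j+1)$. By the K\"unneth formula, the homology of $C$ lies in degrees at least $\min(\rk M,j+1)$. Since $S$ is $j$-Koszul, this proves i).

The cycles of top degree in $C$ form the group $(N\otimes\Ht)(M/z)$. If $\rk M\le j+1$, then $\B(A^S)(M)$ has no homology in degree $\rk M-1$, and we obtain an exact sequence
\[0\to\Hc^S(M)\to\Hc^{S\cup z}(M)\to(N\otimes\Ht)(M/z)\to0.\]
The extensions of $\nu$ are the preimages of $\nu\otimes1$, and $\hat\nu\eta$ maps to $\nu\otimes\eta$. This proves iii).
\end{proof}

\section{Proof of Theorem~\ref{pres}}\label{appB}

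Throughout this appendix $\rk L\le4$. A \emph{cell} is a subset of a simplex, which we view as a graph. It spans a summand $M$, and it is contained in a simplex spanning $M$, as one sees by gluing its connected components at a vertex. Its \emph{excess} is its number of lines minus $\rk M$.

Let $V(M)$ be the complex of oriented cells spanning $M$, graded by the excess, with the differential of Proposition~\ref{OS}~iii). The union of cells makes $V$ a graded-commutative differential algebra, in which every line is odd. Sending a cell of excess zero to its logarithmic form gives a morphism $V\to\St$. The cells in a fixed simplex $\Sigma$ form a subalgebra $V^\Sigma$, and $V^\Sigma\to A^\Sigma$ is a quasi-isomorphism by Proposition~\ref{OS}~iii).

We use two classical facts on Voronoi's decomposition by perfect forms \cite{LS,EGS}. First, its cellular complex modulo the boundary is a resolution of the Steinberg module. Second, in rank $m\le4$ its cells are the faces of the domains of type $A_m$, with two exceptions up to equivalence when $m=4$: the domain of $D_4$, of dimension $9$, and one class of its facets. The faces of the domains of type $A_m$ are our cells. It follows that $V(M)\to\St(M)$ is a quasi-isomorphism in rank at most $3$. In rank $4$ it is an isomorphism on homology in excess at most $3$.

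Grade $\B(V)$ by the excess plus the number of entries. Filtering by the number of entries, we obtain isomorphisms
\begin{equation}\label{eqV}
H_m(\B(V)(M))\simeq\Hc(M),\qquad H_m(\B(V^\Sigma)(M))\simeq\Hc^\Sigma(M),
\end{equation}
where $m=\rk M$. They respect products and inclusions.

\medskip
Every cell is uniquely the union of its \emph{blocks}, which are single edges or $2$-connected graphs, and its span is the direct sum of their spans. For $M\ne0$, let $Q(M)$ be the quotient of $V(M)$ by the cells having several blocks. Define $Q^\Sigma$ in the same way.

\begin{lem}\label{sym}
There is a multiplicative quasi-isomorphism $\B(V)\to\Sym(Q[1])$, which restricts to a quasi-isomorphism $\B(V^\Sigma)\to\Sym(Q^\Sigma[1])$ for each $\Sigma$.
\end{lem}

\begin{proof}
Choose a total order on the summands of $L$. Then $\Sym(Q[1])(M)$ is the sum of the complexes $\bigotimes Q(M_i)[1]$ over the decompositions of $M$ with $M_1<\dots<M_k$. Our map keeps the words whose entries are single blocks with increasing spans, and kills all others. It commutes with the differentials and with shuffle products.

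Filter both sides by the number of lines. For a fixed cell with $k$ blocks, the left side gives the complex of ordered partitions of a set of $k$ elements. This is the reduced chain complex of a sphere, whose homology is generated by the shuffle product of the blocks. That class maps to the corresponding generator on the right.
\end{proof}

We now compute the homology of $Q(M)$. Let $U=\{u_0,\dots,u_m\}$ be the set of sides of a polygon, regarded as lines; it determines the vectors $u_i$ up to order and a common sign. For $m=3,4$, the \emph{diagonals} of $U$ are the lines $u_i+u_j$. If $m=3$, let $\mathcal T_U$ be the set of the three diagonals. If $m=4$, let $\mathcal T_U$ be the Petersen graph on the ten diagonals, in which $u_i+u_j$ and $u_k+u_l$ are adjacent when $i,j,k,l$ are distinct. If $m\le2$, let $\mathcal T_U$ be empty.

The cells $U\cup\tau$, where $\tau$ is a possibly empty face of $\mathcal T_U$, are cycles with non-crossing chords. Such a cell determines $U$, and deleting a side gives zero in $Q$. So these cells span a subcomplex $Q_U$, isomorphic to the augmented chain complex of $\mathcal T_U$. Its only homology is the group $Z_U$ of cycles of excess $m-1$.

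If $P$ is a polygon with sides $U$, the diagonals lying in $\Sigma(P)$ form a sphere in $\mathcal T_U$: two points if $m=3$, and a pentagon if $m=4$. Let $\psi(P)\in Z_U$ be a fundamental cycle of this sphere, or the cell $U$ if $m\le2$. This is the sum of the triangulations of $P$, a construction due to Goncharov \cite{G1,G2}.

\begin{lem}\label{Q}
Let $m=\rk M$. The complex $Q(M)$ has no homology in excess less than $m-1$. The group $K(M)=H_{m-1}(Q(M))$ is the quotient of $\bigoplus_UZ_U$ by certain combinations of cycles $\psi(P)$, in each of which the polygons have the same simplex. If $\Sigma$ is a simplex spanning $M$, the same vanishing holds for $Q^\Sigma(M)$, and $K^\Sigma(M)=H_{m-1}(Q^\Sigma(M))$ is generated by the $\psi(P)$ with $\Sigma(P)=\Sigma$.
\end{lem}

\begin{proof}
If $m\le3$, then $Q(M)$ agrees with $\bigoplus Q_U$ in excess at most $m-1$. Let $m=4$. There are three other $2$-connected graphs with five vertices and at most seven edges. They are $K_{2,3}$, $K_{1,1,3}$, and the graph $X$ obtained by subdividing one edge of $K_4$.

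Each cell of type $K_{2,3}$ lies in a unique cell of type $K_{1,1,3}$, and is its boundary in $Q$ up to sign. Each cell of type $X$ lies in a unique cell of the type $X^+$ obtained by restoring the subdivided edge. The boundary of this cell contains the given one with coefficient $\pm1$, and no other cell of type $X$. Hence the cells of types $K_{1,1,3}$ and $X^+$, together with their boundaries, span an acyclic subcomplex. The quotient by it agrees with $\bigoplus Q_U$ in excess at most $3$.

In all cases, then, the homology vanishes below excess $m-1$, and $K(M)$ is the quotient of $\bigoplus Z_U$ by the images of the boundaries of the cells of excess $m$.

The same reduction takes place inside each simplex $\Sigma$, since a complete graph contains the edges that we added. Each $U\subset\Sigma$ is a Hamiltonian cycle, so it comes from a polygon $P$ with $\Sigma(P)=\Sigma$. The elements of $Z_U$ supported in $\Sigma$ are the multiples of $\psi(P)$. This proves the last assertion. It also gives the form of the relations, because each cell of excess $m$ lies in a simplex.
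\end{proof}

\begin{proof}[Proof of parts i) and ii)]
The complex $Q^\Sigma(M)$ is zero unless the lines of $\Sigma$ in $M$ form a simplex spanning $M$. So \eqref{eqV} and Lemmas~\ref{sym} and~\ref{Q} give compatible algebra isomorphisms $\Hc\simeq\Sym(K)$ and $\Hc^\Sigma\simeq\Sym(K^\Sigma)$. Let $c(P)$ correspond to the class of $\psi(P)$. Part i) follows.

For part ii), it remains to present $Z_U$ in terms of the $\psi(P)$. Polygons which differ by a dihedral symmetry or a common sign have the same simplex, and give the same cycle up to sign. For $m\le2$ there is nothing more to say. For $m=3$, the cycles are the three differences of three points. They generate $Z_U$ with a single relation, which is of the second kind.

Let $m=4$, and write $ij$ for the vertex $u_i+u_j$. The paths of length at most two starting at $01$ form a spanning tree of $\mathcal T_U$. The six remaining edges join $0a$ to $1b$, where $\{a,b,e\}=\{2,3,4\}$. The cycle closed by such an edge is the pentagon of $(u_0,u_a,u_e,u_b,u_1)$. So these six pentagons form a basis of $Z_U$.

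Up to symmetry, any other polygon is of the form $(u_0,u_a,u_b,u_1,u_e)$. Its pentagon has three edges outside the tree, namely $\{0e,1b\}$, $\{0a,1b\}$ and $\{0a,1e\}$. It is therefore a signed sum of the pentagons of
\[(u_0,u_e,u_a,u_b,u_1),\qquad(u_0,u_a,u_e,u_b,u_1),\qquad(u_0,u_a,u_b,u_e,u_1).\]
This is the relation given by inserting $u_e$ in the cyclic word $(u_0,u_a,u_b,u_1)$. These relations express every generator in terms of a basis, so they suffice.
\end{proof}

\begin{proof}[Proof of part iii)]
For a relation of the first kind, apply Lemma~\ref{cut}. A relation of the second kind involves only the sides and diagonals of one set $U$. If $m=4$ and $u_0$ is inserted in $(u_1,\dots,u_4)$, it does not involve the diagonal $u_1+u_3$.

Choose integers $t_i\in[0,h]$ representing the values of the given homomorphism on the $u_i$. Then $\sum t_i=kh$ for an integer $k$. We may change the sign of the homomorphism and replace $t_i$ by $h-t_i$. Since $m+1\le5$, we can thus assume $k\le2$. Subtracting $h$ from any $k$ of the $t_i$ defines a lift $\mu$.

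If the negative values $\mu(u_i)$ have sum at least $-h$, then all partial sums lie in $[-h,h]$ and we are done. This holds if $k\le1$. It can also be arranged if $k=2$ and $t_i+t_j\ge h$ for some $i\ne j$, which is always the case when $m=3$.

In the remaining case $m=4$, $k=2$, and $t_i+t_j<h$ for all $i\ne j$. Subtract $h$ from $t_1$ and $t_3$. Then $|\mu|\le h$ on every side, and on every diagonal except $u_1+u_3$. This completes the proof of Theorem~\ref{pres}.
\end{proof}

\end{document}
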